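\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\CO{\mathcal O}
\def\TO{\widetilde{\mathcal O}}
\def\CA{\mathcal A}
\def\CL{\mathcal L}
\def\CR{\mathcal R}
\def\SS{\mathscr S}
\def\one{\mathbf 1}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Asym}{Asym}
\renewcommand{\div}{\operatorname{div}}

\title{Real diffusions with optimal complex spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
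The exponentially small eigenvalues of a Langevin generator with Gibbs equilibrium are real up to a relative error $\CO(h^\infty)$, where $h$ is the temperature. We show that this bound is optimal, even for an explicit drift independent of $h$. For wells of equal depth, it is attained exactly when the graph of the wells has a cycle through at least three of them, and complete minors of this graph allow one to prescribe any Jordan structure. We also give generators with fixed coefficients whose spectral gap carries a Jordan block of any given size at every temperature.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

At low temperature, a diffusion in a landscape with several wells relaxes at a rate given by finitely many exponentially small eigenvalues of its generator. Their asymptotics, the Eyring--Kramers law, was proved in \cite{BGK,HKN} for reversible processes and in \cite{BLM,HHS,LPM} for irreversible ones. This law does not say whether the eigenvalues are real or semisimple. Bony and Michel \cite{BM} showed that they need not be, by an argument which gives no lower bound on either effect. The purpose of this paper is to find how large these effects can be, and in which landscapes they can be that large.

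Let $f$ be a smooth function on $\R^d$, $d\ge2$. We assume throughout that its derivatives of order at least two are bounded, and that $f\ge x^2/C$ and $|\nabla f|\ge|x|/C$ outside a compact set. With $d_f=h\nabla+\nabla f$, we consider on $L^2(\R^d)$
\begin{equation}\label{e:P}
P_b=P_0+\frac12\big(b\cdot h\nabla+h\div\circ\, b\big),\qquad P_0=d_f^*\circ d_f .
\end{equation}
A real vector field $b(x,h)$ is an \emph{admissible drift} if $b(0,h)$ and all the $\partial_x^\alpha b$, $|\alpha|\ge1$, are bounded uniformly in $x$ and $h$, and if
\begin{equation}\label{e:div}
\div\big(b\,e^{-2f/h}\big)=0 .
\end{equation}
It is \emph{classical} if it also has an asymptotic expansion in powers of $h$. For admissible $b$, the operator $P_b=P_0+b\cdot d_f$ is defined by a closed sectorial form and has compact resolvent. Moreover, $P_b^*=P_{-b}$ and $P_be^{-f/h}=0$.

If $f$ is a Morse function with $n$ minima and $b$ is classical, $P_b$ has $n$ exponentially small eigenvalues. All of them satisfy
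\begin{equation}\label{e:bound}
|\im\lambda|=\CO(h^\infty)\re\lambda ,
\end{equation}
see \cite{BLM} and Remark 1.2 of \cite{BM}.

We call \emph{symmetric triple well} a potential of the type used in \cite{BM}. This is a Morse function on $\R^2$, equal to $x^2$ plus a constant near infinity and invariant under the rotation $R$ of angle $2\pi/3$. Its critical points are three minima $m_j$ with $f(m_j)=0$, three saddle points with value $S$, each joining two of the wells, and one local maximum $M$ surrounded by the wells. The small eigenvalues of $P_0$ are then $0$ and a double eigenvalue
\[
\lambda_2\sim\frac{3|\mu(s)|(\det\hess f(m))^{1/2}}{\pi|\det\hess f(s)|^{1/2}}\,he^{-2S/h}.
\]
Here $m$ is any minimum, $s$ is any saddle point and $\mu(s)$ is the negative eigenvalue of $\hess f(s)$.

\begin{theorem}[Bony--Michel \cite{BM}]\label{t:BM}
Let $f$ be a symmetric triple well and let $r(h)=\CO(h^\infty)$ be positive. There is an admissible drift $b(x,h)$, of size $\CO(r)$ with all its derivatives, such that the small eigenvalues of $P_b$ are $0,\mu_2,\overline{\mu_2}$ with $\im\mu_2\ne0$, for $h$ small. If the diffusion coefficient is also perturbed by $\CO(r)$, one can obtain instead a Jordan block of size two at $\lambda_2$.
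\end{theorem}

This is proved by perturbation theory at fixed $h$. The drift depends on $h$, is negligible and is not explicit, and $\im\mu_2$ is not bounded from below. We know of no later improvement. Upper bounds on $|\im\lambda|/\re\lambda$ in terms of cycles are available for finite Markov chains and for diffusions on a circle (see \cite{KOI} and its references), but they do not decide whether \eqref{e:bound} is sharp.

\section{Statement of the results}\label{s2}

We begin with a symmetric triple well. Let $T$ be the component of $\{f>S\}$ containing $M$. It is a curvilinear triangle with vertices at the saddle points. Let $\chi\in C^\infty(\R)$ be bounded, zero on $]-\infty,0]$ and positive on $]0,+\infty[$. We set
\begin{equation}\label{e:b}
b=\one_T\,\chi(f-S)\begin{pmatrix}-\partial_{x_2}f\\ \partial_{x_1}f\end{pmatrix}
\qquad\text{and}\qquad I(h)=\int_0^{+\infty}\chi(u)e^{-2u/h}\,du .
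\end{equation}
This field is smooth, compactly supported, admissible and independent of $h$.

\begin{theorem}[Fixed drift with optimal imaginary part]\label{t:fixed}
Let $f$ be a symmetric triple well and let $b$ be given by \eqref{e:b}. There is $\lambda_*>0$ such that, for $h$ small, the spectrum of $P_b$ in $\{\re z\le\lambda_*h\}$ consists of three simple eigenvalues $0,\mu_2,\overline{\mu_2}$, with $\re\mu_2=\lambda_2(1+\CO(h^\infty))$ and
\begin{equation}\label{e:im}
\im\mu_2=\frac{\sqrt3}{2\pi}\big(\det\hess f(m)\big)^{1/2}I(h)\,e^{-2S/h}\big(1+\CO(h)\big).
\end{equation}
For every positive function $r(h)=\CO(h^\infty)$, one can choose $\chi$ so that $\im\mu_2\ge r(h)\re\mu_2$ for all $h$ small enough.
\end{theorem}

Thus \eqref{e:bound} cannot be improved. For instance, $\chi(u)=e^{-1/u}$ gives a ratio $\im\mu_2/\re\mu_2$ of order $h^{-1/4}e^{-2\sqrt{2/h}}$. The first part of Theorem \ref{t:BM} follows by scaling $b$ (see Remark \ref{r:BM}).

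We now drop the symmetry and the restrictions on the dimension and on the number of wells. We assume
\begin{equation}\tag{H}\label{H}
\begin{aligned}
&f\text{ is a Morse function whose local minima }m_1,\dots,m_n\ (n\ge2)\text{ all have value }0,\\
&\text{and there is }S>0\text{ such that }\{f\le S\}\text{ is connected, while each component}\\
&\text{of }\{f<S\}\text{ contains exactly one minimum.}
\end{aligned}
\end{equation}
The component $E_j\ni m_j$ is called a well. Let $\SS$ be the set of saddle points lying on the boundary of two different wells. The \emph{graph of the wells} $\Gamma$ has vertices $1,\dots,n$ and edges $\SS$. It is connected and may have multiple edges.

\begin{theorem}[Constraints]\label{t:upper}
Assume \eqref{H} and let $b$ be admissible. There is $\lambda_*>0$ such that, for $h$ small, $P_b$ has exactly $n$ eigenvalues in $\{\re z\le\lambda_*h\}$, counted with algebraic multiplicity. Let $he^{-2S/h}\CA$ be the matrix of $P_b$ in a real orthonormal basis of their spectral subspace. Then $\CA-\CA^t=\CO(h^\infty)$ and \eqref{e:bound} holds. In both estimates, $\CO(h^\infty)$ can be replaced by $\CO(e^{-\delta/h})$, for some $\delta>0$, in each of the following cases:

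$i)$ $\Gamma$ has no cycle through three or more vertices;

$ii)$ near $\SS$, $b\,e^{-2f/h}=h\div(Ge^{-2f/h})$ for a smooth antisymmetric matrix $G(x,h)$ which is bounded uniformly in $h$;

$iii)$ $f$ and $b$ extend holomorphically to a fixed complex neighborhood of $\SS$, with bounds uniform in $h$.
\end{theorem}

The $\CO(h^\infty)$ estimates are known for classical drifts \cite{BLM,BM}. The new part is the exponential bound. Case $ii)$ covers the drift of \cite{BM}, so that construction stays exponentially far from \eqref{e:bound}. It also covers the usual drifts $J\nabla f$, with $J$ constant and antisymmetric. Drifts without a bounded supersymmetric structure of this kind were studied in \cite{Mi} and in the appendix of \cite{BLM}. Theorem \ref{t:fixed} shows that the lack of such a structure can be read on the spectrum.

The next result is a converse. Recall that $\Gamma$ has the complete graph $K_{N+1}$ as a \emph{minor} if its vertices can be split into $N+1$ connected sets, any two of which are joined by an edge. For $N=2$, this means that $\Gamma$ has a cycle through at least three vertices.

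\begin{theorem}[Prescribed spectral gap]\label{t:presc}
Assume \eqref{H} and that $K_{N+1}$ is a minor of $\Gamma$. Let $\kappa>0$ be large enough and let $K(h)$ be real $N\times N$ matrices with $K(h)\to0$ as $h\to0$. The following are equivalent:

$a)$ $K(h)-K(h)^t=\CO(h^\infty)$;

$b)$ there is an admissible drift $b$ such that, for $h$ small, the spectral subspace of the $N$ non-zero eigenvalues of $P_b$ with smallest real parts has a real orthonormal basis in which the matrix of $P_b$ is exactly
\[
he^{-2S/h}\big(\kappa\,\mathrm{Id}+K(h)\big).
\]
The drift can be taken supported in a fixed compact set. It can be taken classical if $K$ has an asymptotic expansion in powers of $h$.
\end{theorem}

Every $N\ge2$ occurs. Indeed, take $f=V(x_1)+\dots+V(x_N)$, where $V$ is an even double well. Then $\Gamma$ is the cube $\{0,1\}^N$, and sorting its vertices by the position of their first non-zero coordinate gives a minor $K_{N+1}$. Choosing $K=r(h)K_0$ with $r=\CO(h^\infty)$, we obtain the Jordan structure of any real matrix $K_0$. Only the drift is perturbed, which is pointed out in \cite{BM} as a difficulty already for a block of size two. Theorems \ref{t:upper} and \ref{t:presc} give the following dichotomy.

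\begin{corollary}\label{c:dich}
Assume \eqref{H}. If $\Gamma$ has a cycle through at least three vertices, then for $\kappa$ large and any $r=\CO(h^\infty)$, each of the matrices
\[
he^{-2S/h}\begin{pmatrix}\kappa&r\\-r&\kappa\end{pmatrix}
\qquad\text{and}\qquad
he^{-2S/h}\begin{pmatrix}\kappa&r\\0&\kappa\end{pmatrix}
\]
is realized, in the sense of $b)$, by a classical admissible drift. If $\Gamma$ has no such cycle, either realization forces $r=\CO(e^{-\delta/h})$ for some $\delta>0$.
\end{corollary}

In the second case, we do not determine which graphs allow a non-zero, exponentially small $r$. Wells of unequal depths and degenerate diffusions are not treated either.

One could hope for a common extension of Theorems \ref{t:fixed} and \ref{t:presc}, with a fixed drift and no symmetry. This is false.

\begin{proposition}\label{p:no}
There is a function $f$ on $\R^2$ satisfying \eqref{H}, with $\Gamma$ a triangle, such that for every admissible drift independent of $h$, the three small eigenvalues of $P_b$ are real and simple for $h$ small.
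\end{proposition}

Jordan blocks are destroyed by generic perturbations, and those of \cite{BM} and of Theorem \ref{t:presc} are obtained by tuning the coefficients for each $h$. Our last result shows that they also occur with fixed coefficients. Let $V\in C^\infty(\R;\R)$ be equal to $x^2$ near infinity, and let $\lambda(h)$ be the first non-zero eigenvalue of $-h^2\partial_x^2+V'^2-hV''$. Let $U$ be the $d\times d$ matrix with $U_{j,j+1}=1$ and all other entries zero. The matrix $A=\mathrm{Id}-(U+U^t)/2$ is positive definite, and we set
\begin{equation}\label{e:tandem}
f(y)=\sum_{j=1}^dV\big((A^{1/2}y)_j\big),\qquad J=A^{-1/2}(U-U^t)A^{-1/2},\qquad b=J\nabla f .
\end{equation}

\begin{theorem}[Jordan block at every temperature]\label{t:jordan}
Let $d\ge2$ and let $f,b$ be given by \eqref{e:tandem}. For every $h>0$,
\[
\sigma(P_b)\cap\{\re z\le\lambda(h)\}=\{0,\lambda(h)\}.
\]
The eigenvalue $0$ is simple, and $\lambda(h)$ has algebraic multiplicity $d$ and geometric multiplicity one.
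\end{theorem}

In particular, if $\Pi_0$ is the orthogonal projector on $e^{-f/h}$, there is $\alpha(h)>0$ such that
\[
\big\|e^{-tP_b/h}-\Pi_0\big\|\sim\alpha(h)\,t^{d-1}e^{-t\lambda(h)/h}\qquad\text{as }t\to+\infty .
\]
If $V$ is a Morse function with at least two minima, $\lambda(h)$ is exponentially small. The process behind \eqref{e:tandem} is not new. Up to a linear change of variables, it is the system of diffusions in tandem of O'Connell and Yor \cite{OY}, considered for general convex potentials in \cite{LNS}. For quadratic $V$, the Jordan block comes from that of the drift matrix, a familiar fact for Ornstein--Uhlenbeck operators (see \cite{AE}). We have not found the statement for general $V$ in the literature.

The plan is as follows. Section \ref{s3} computes the interaction matrix with an exponentially small relative error. Its antisymmetric part turns out to be the flux of the stationary current through the saddle points. Section \ref{s4} estimates the coefficients of this matrix, using the Gaussian quasimodes of \cite{BLM,LPM}, and proves Theorem \ref{t:upper}. Theorem \ref{t:fixed} and Proposition \ref{p:no} are proved in Section \ref{s5}. Section \ref{s6} proves Theorem \ref{t:presc}. It adapts the use of complete graphs, minors and transversality introduced by Colin de Verdi\`ere \cite{CdV1,CdV2} for self-adjoint operators; a transversality argument also underlies the Jordan block of \cite{BM}. Section \ref{s7}, which is independent of the others, proves Theorem \ref{t:jordan}.

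\section{The interaction matrix}\label{s3}

In Sections \ref{s3} to \ref{s6} we assume \eqref{H}, and $h$ is small. The constants $C,\delta>0$ may change from line to line. They are uniform over families of drifts which are admissible with the same bounds. We write $\TO(e^{-\sigma/h})$ for $\CO(h^{-C}e^{-\sigma/h})$, and
\[
P=P_b,\qquad L=e^{f/h}Pe^{-f/h}=-h^2\Delta+h(2\nabla f+b)\cdot\nabla .
\]
We use one classical fact \cite{HS}: there is $\lambda_*>0$ such that $P_0$ has exactly $n$ eigenvalues in $[0,3\lambda_*h]$.

Orient each $s\in\SS$ from a vertex $s_-$ to a vertex $s_+$. Take Morse coordinates $y=(y_1,y')$ at $s$, with $f=S-y_1^2+|y'|^2$ and $\{y_1>|y'|\}\subset E_{s_+}$. Fix $a>0$ so small that the boxes $U_s=\{|y_1|<a,\ |y'|<2a\}$ have disjoint closures, contained in $\{f>S/2\}$ and containing no other critical point. For $0<\delta_0<a^2$, set
\[
X=\{f<S+\delta_0\},\qquad \Sigma_s=\{y_1=0,\ |y'|^2<\delta_0\}\subset U_s .
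\]
By the Morse lemma, $\{f\le S\}$ is the union of the $\overline{E_j}$, and these sets meet only at $\SS$. We may thus fix $\delta_0$ so small that $S+\delta_0$ is a regular value and $X\setminus\bigcup_s\Sigma_s$ is a disjoint union of open sets $X_j\supset E_j$.

Let $\mathbf n$ be the unit normal to $\Sigma_s$ pointing to $y_1>0$. The \emph{masses} and \emph{fluxes} are
\begin{equation}\label{e:flux}
p_j=(\pi h)^{-d/2}\int_{E_j}e^{-2f/h}dx,\qquad
\Phi_s=\frac{e^{2S/h}}{2(\pi h)^{d/2}}\int_{\Sigma_s}b\cdot\mathbf n\,e^{-2f/h}d\sigma .
\end{equation}
By the Laplace method, $p_j$ has an expansion in powers of $h$ with leading term $(\det\hess f(m_j))^{-1/2}$. With $(e_j)$ the canonical basis of $\R^n$, set $\varepsilon_s=e_{s_+}-e_{s_-}$, $\omega_s=e_{s_-}e_{s_+}^t-e_{s_+}e_{s_-}^t$ and $D=\operatorname{diag}(p_j)$. For $c,\Phi\in\R^\SS$, let
\[
\CL(c)=D^{-1/2}\sum_sc_s\varepsilon_s\varepsilon_s^t\,D^{-1/2},\qquad
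\Omega(\Phi)=D^{-1/2}\sum_s\Phi_s\omega_s\,D^{-1/2}.
\]
The divergence theorem in each $X_j$ and \eqref{e:div} give Kirchhoff's law
\begin{equation}\label{e:kir}
\sum_s\Phi_s\varepsilon_s=\CO(e^{-\delta/h}).
\end{equation}

A \emph{profile} at $s$ is a smooth function $q_s:X\cap U_s\to[0,1]$, depending on $h$, which equals $\one_{y_1>0}$ for $|y_1|\ge a/2$ and satisfies, uniformly,
\[
\partial^\alpha q_s=\TO(1)\quad\text{and}\quad e^{-f/h}\partial^\alpha q_s=\TO(e^{-S/h})\qquad\text{for }|\alpha|=1,2 .
\]
A normalized primitive of $\zeta(y_1)e^{-2y_1^2/h}$, with $\zeta$ a cutoff near $0$, is an example. Given profiles, define $\alpha_j\in C^\infty(X)$ by $\alpha_j=\one_{X_j}$ outside the boxes and, in $U_s$, by $\alpha_{s_+}=q_s$, $\alpha_{s_-}=1-q_s$ and $\alpha_j=0$ for the other $j$. Let $\theta\in C_0^\infty(X;[0,1])$ be a function of $f$, equal to $1$ for $f\le S+\delta_0/2$. We set
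\[
\varphi_j=\theta\alpha_je^{-f/h},\qquad g_s=\one_{U_s}\theta e^{-f/h}Lq_s ,
\]
and define $g_s^*$ like $g_s$, with $-b$ in place of $b$. Since $f\ge S+\delta_0/2$ on $\supp\nabla\theta$,
\begin{equation}\label{e:Pphi}
P\varphi_j=\sum_s\varepsilon_s(j)g_s+\TO(e^{-(S+\delta)/h}),\qquad g_s=\TO(e^{-S/h})
\end{equation}
in $L^2$. The same holds for $P^*\varphi_j$ and $g_s^*$. Moreover,
\begin{equation}\label{e:gram}
\<\varphi_j,\varphi_k\>=(\pi h)^{d/2}\big(p_j\delta_{j,k}+\CO(e^{-\delta/h})\big).
\end{equation}
Finally, fix $W\in C_0^\infty(\{f<S/2\};[0,1])$ equal to $1$ near the minima, and set $\widetilde P=P+W$.

\begin{lemma}\label{l:res}
$i)$ $P$ has exactly $n$ eigenvalues in $\{\re z\le\lambda_*h\}$. They lie inside the circle $|z|=\lambda_*h/2$, on which $(P-z)^{-1}=\CO(h^{-1})$.

$ii)$ $\widetilde P^{-1}=\CO(h^{-1})$. If $g$ is supported in $\overline{U_s}$, the $L^2$ norm of $\widetilde P^{-1}g$ on $\supp W\cup\bigcup_{s'\ne s}U_{s'}$ is $\CO(e^{-\delta/h})\|g\|$.
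\end{lemma}

\begin{proof}
Let $\varpi$ be the orthogonal projector on the span of the $\varphi_j$. By \eqref{e:Pphi} and \eqref{e:gram}, the operators $P\varpi$, $P^*\varpi$ and $P_0\varpi$ are exponentially small. Hence $\varpi$ is exponentially close to the spectral projector of $P_0$ on $[0,3\lambda_*h]$, and
\[
\re\<Pu,u\>=\<P_0u,u\>\ge2\lambda_*h\|u\|^2\qquad\text{if }\varpi u=0 .
\]
Therefore $P'=(1-\varpi)P(1-\varpi)$ has the eigenvalue $0$ with multiplicity $n$, and its resolvent is $\CO(h^{-1})$ on $\{\re z\le\lambda_*h,\ |z|\ge\lambda_*h/2\}$. Since $P-P'$ is exponentially small in norm, a Neumann series gives $i)$.

Next, $\<Wu,u\>\ge\frac14\|\varpi u\|^2-\|(1-\varpi)u\|^2$, so that $P_0+W\ge P_0+\lambda_*hW\ge h/C$. As $P_0\ge|\nabla f|^2-Ch$, we obtain
\begin{equation}\label{e:coer}
P_0+W\ge(h+|\nabla f|^2)/C .
\end{equation}
Let $\Psi$ be smooth, with values in $[0,1]$, equal to $0$ near $\overline{U_s}$ and to $1$ outside a slightly larger neighborhood. Then $\supp\nabla\Psi$ is compact and contains no critical point. By \eqref{e:coer}, for $\delta$ small,
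\[
\re\<e^{\delta\Psi/h}\widetilde Pe^{-\delta\Psi/h}u,u\>=\<(P_0+W)u,u\>-\int\big(\delta^2|\nabla\Psi|^2+\delta\,b\cdot\nabla\Psi\big)|u|^2dx\ge\frac hC\|u\|^2 .
\]
This Agmon estimate, with $\delta=0$ and with $\delta>0$, proves $ii)$.
\end{proof}

We define the \emph{conductance} of $s$ as the real number
\begin{equation}\label{e:cond}
c_s=\frac{e^{2S/h}}{h(\pi h)^{d/2}}\Big(h^2\int_{U_s}\theta^2|\nabla q_s|^2e^{-2f/h}dx-\<\widetilde P^{-1}g_s,g_s^*\>\Big)=\TO(1).
\end{equation}

\begin{proposition}\label{p:matrix}
The spectral subspace of the $n$ small eigenvalues of $P$ has a real orthonormal basis in which the matrix of $P$ is $he^{-2S/h}\CA$, with
\begin{equation}\label{e:A}
\CA=\CL(c)+\Omega(\Phi)+\CO(e^{-\delta/h}).
\end{equation}
For fixed $h$, $\CA$ depends continuously on the profiles and on the drift.
\end{proposition}

\begin{proof}
We first improve the quasimodes by setting $w_j=\varphi_j-\widetilde P^{-1}P\varphi_j$. By \eqref{e:Pphi} and Lemma \ref{l:res} $ii)$,
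\[
w_j-\varphi_j=\TO(e^{-S/h}),\qquad Pw_j=W\widetilde P^{-1}P\varphi_j=\TO(e^{-(S+\delta)/h}).
\]
Let $\Pi=\CO(1)$ be the spectral projector and $v_j=\Pi w_j$. These functions are real. Integrating the identity $(z-P)^{-1}-z^{-1}=z^{-1}(z-P)^{-1}P$ over $|z|=\lambda_*h/2$, we see that $v_j-w_j=\TO(e^{-(S+\delta)/h})$. The same bound holds for $Pv_j=\Pi Pw_j$.

Write $\equiv$ for equality modulo $\TO(e^{-(2S+\delta)/h})$. Then
\begin{align}
\<Pv_k,v_j\>&\equiv\<v_k,P^*\varphi_j\>\equiv\<w_k,P^*\varphi_j\>=\<P\varphi_k,\varphi_j\>-\<\widetilde P^{-1}P\varphi_k,P^*\varphi_j\>\nonumber\\
&\equiv\<P\varphi_k,\varphi_j\>-\sum_s\varepsilon_s(j)\varepsilon_s(k)\<\widetilde P^{-1}g_s,g_s^*\>.\label{e:schur}
\end{align}
In the last step, the terms involving two different saddle points are removed by Lemma \ref{l:res} $ii)$. The last sum is symmetric in $j,k$, so it only affects the conductances. We also have
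\begin{equation}\label{e:sym}
\<P_0\varphi_k,\varphi_j\>\equiv\sum_s\varepsilon_s(j)\varepsilon_s(k)\,h^2\int_{U_s}\theta^2|\nabla q_s|^2e^{-2f/h}dx .
\end{equation}
The operator $b\cdot d_f$ is antisymmetric, and $(1-q_s)\nabla q_s-q_s\nabla(1-q_s)=\nabla q_s$. Hence
\begin{align*}
\<b\cdot d_f\varphi_k,\varphi_j\>&=\frac h2\int\theta^2b\cdot(\alpha_j\nabla\alpha_k-\alpha_k\nabla\alpha_j)e^{-2f/h}dx\\
&=\frac h2\sum_s(\omega_s)_{j,k}\int_{U_s}\theta^2b\cdot\nabla q_s\,e^{-2f/h}dx .
\end{align*}
We integrate by parts in the two halves $\pm y_1>0$ of $U_s$, using \eqref{e:div}. The last integral becomes
\[
\int_{\Sigma_s}\theta^2b\cdot\mathbf n\,e^{-2f/h}d\sigma-\int_{U_s}(q_s-\one_{y_1>0})\,b\cdot\nabla(\theta^2)\,e^{-2f/h}dx\equiv\int_{\Sigma_s}b\cdot\mathbf n\,e^{-2f/h}d\sigma .
\]
Together with \eqref{e:schur} and \eqref{e:sym}, this gives
\[
\<Pv_k,v_j\>\equiv h(\pi h)^{d/2}e^{-2S/h}\sum_s\big(c_s\varepsilon_s\varepsilon_s^t+\Phi_s\omega_s\big)_{j,k}.
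\]
The Gram matrix of the $v_j$ also satisfies \eqref{e:gram}, so they form a basis of the range of $\Pi$. We orthonormalize them with the inverse square root of this matrix. Since $c_s,\Phi_s=\TO(1)$, we get \eqref{e:A}. Each step of the construction is continuous in the data.
\end{proof}

\section{Conductances, fluxes and proof of Theorem \ref{t:upper}}\label{s4}

Fix $s\in\SS$, taken as the origin, and let $H=\hess f(s)$. Let $\tau_1,\tau_2$ be orthonormal eigenvectors of $H$ with eigenvalues $-\beta_1<0<\beta_2$. We set $J_s=\tau_1\tau_2^t-\tau_2\tau_1^t$ and
\[
\nu(t)=\beta_1-\beta_2+\big((\beta_1+\beta_2)^2+4\beta_1\beta_2t^2\big)^{1/2}.
\]
The next lemma is the Eyring--Kramers computation of \cite{BLM,LPM}. We give the proof because we need the dependence on a parameter.

\begin{lemma}\label{l:cond}
Let $t$ range over a compact interval. Assume that, near $s$, $b=b^t+b'$, where $b^t=2tJ_sHx+\CO(x^2)$ is independent of $h$ and smooth in $(x,t)$, and $b'=\CO((x^2+h)^\infty)$. If $a$, and then $\delta_0$, are small enough, there is a profile, continuous in $t$ and independent of $b'$, for which
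\[
c_s=\gamma_s(t,h)+\CO(h^\infty)
\]
uniformly. Here $\gamma_s$ is smooth up to $h=0$, does not depend on $b'$, and satisfies
\[
\gamma_s(t,0)=\frac{\nu(t)}{2\pi|\det H|^{1/2}} .
\]
\end{lemma}

\begin{proof}
We have $2\nabla f+b^t=Yx+\CO(x^2)$ with $Y=2(1+tJ_s)H$. This matrix has the eigenvalue $-\nu=-\nu(t)$ and $d-1$ positive eigenvalues. Choose $\xi$ smooth in $t$, with $Y^t\xi=-\nu\xi$ and $|\xi|^2=\nu$. Then $H^{-1}\xi=-2\nu^{-1}(1-tJ_s)\xi$, so $\xi\cdot H^{-1}\xi=-2$ and $\det(H+\xi\xi^t)=-\det H>0$. Since $H+\xi\xi^t\ge H$ has at least $d-1$ positive eigenvalues, it is positive definite.

We now solve
\begin{equation}\label{e:ell}
(2\nabla f+b^t)\cdot\nabla\ell+\ell|\nabla\ell|^2-h\Delta\ell=\CO((x^2+h)^\infty).
\end{equation}
Give degree one to $x$ and degree two to $h$, and look for a formal series $\ell=\sum_{k\ge1}\ell_k$, with $\ell_k$ homogeneous of degree $k$. The choice $\ell_1=\xi\cdot x$ solves the equation in degree one. In degree $k\ge2$, it reads
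\[
\big((Y+2\xi\xi^t)x\cdot\nabla+\nu-h\Delta\big)\ell_k=\text{a polynomial determined by }\ell_1,\dots,\ell_{k-1}.
\]
The matrix $Y+2\xi\xi^t$ agrees with $Y$ on the invariant space $\xi^\perp$, and its remaining eigenvalue is $\nu$. Its spectrum is thus positive. Since $h\Delta$ raises the power of $h$, the operator on the left has its spectrum in $[\nu,+\infty[$ and is invertible. So the $\ell_k$ exist and are smooth in $t$. Borel's lemma gives a smooth solution $\ell(x,h,t)$ of \eqref{e:ell}.

Let $\ell^0=\ell|_{h=0}$. For $a$ small, we have $2f+(\ell^0)^2\ge2S+x^2/C$ on $U_s$. In particular $\partial_{y_1}\ell^0(s)\ne0$, and we choose the sign of $\xi$ so that this derivative is positive. If $\delta_0$ is small compared with $a^2$, it follows that $\pm\ell^0\ge a/C$ on the connected sets $X\cap U_s\cap\{\pm y_1\ge a/2\}$. Hence, for $\zeta\in C_0^\infty(\R;[0,1])$ equal to $1$ near $0$ and with small support,
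\[
q_s=\Big(\int_\R\zeta(u)e^{-u^2/2h}du\Big)^{-1}\int_{-\infty}^{\ell}\zeta(u)e^{-u^2/2h}du
\]
is a profile.

Where $\zeta=1$ near $\ell$, the function $Lq_s$ equals $\TO(1)e^{-\ell^2/2h}$ times the sum of $b'\cdot\nabla\ell$ and of the left-hand side of \eqref{e:ell}. The remaining region stays at a positive distance from $s$. Since $e^{-f/h-\ell^2/2h}=\CO(e^{-S/h-x^2/Ch})$, we get $g_s=\CO(h^\infty)e^{-S/h}$. As $g_s^*=\TO(e^{-S/h})$, the second term of \eqref{e:cond} contributes $\CO(h^\infty)$ to $c_s$.

The first term is a Laplace integral with phase $2f+(\ell^0)^2$. It has an expansion in powers of $h$ whose coefficients are smooth in $t$. The leading one is $|\xi|^2(2\pi)^{-1}\det(H+\xi\xi^t)^{-1/2}$. We take for $\gamma_s$ a Borel sum of this expansion.
\end{proof}

\begin{lemma}\label{l:flux}
For every admissible drift, $\Phi_s=\CO(h^\infty)$. In cases $ii)$ and $iii)$ of Theorem \ref{t:upper}, and for suitable boxes $U_s$, one has $\Phi_s=\CO(e^{-\delta/h})$.
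\end{lemma}

\begin{proof}
Let $B=|\det\partial_yx|\,(\partial_xy)\,b$, so that $\div_y(Be^{-2f/h})=0$, and set
\[
F(y_1)=\int_{|y'|^2<\delta_0}B_1(y_1,y')e^{-2|y'|^2/h}dy'.
\]
Then $F(0)=2(\pi h)^{d/2}\Phi_s$, and all the derivatives of $F$ are bounded uniformly in $h$. The divergence theorem in a cylinder gives
\begin{equation}\label{e:F}
e^{2y_1^2/h}F(y_1)=F(0)+e^{-2\delta_0/h}\int_0^{y_1}e^{2u^2/h}F_1(u)\,du ,
\end{equation}
where $F_1=\CO(1)$ is an integral of $B$ over the sphere $|y'|^2=\delta_0$. Thus $F(j\sqrt h)=e^{-2j^2}F(0)+\CO(e^{-2\delta_0/h})$ for each integer $j$. A finite difference of $F$ of order $2k$ and step $\sqrt h$ is $\CO(h^k)$, so that
\[
F(0)\sum_{|j|\le k}(-1)^j\binom{2k}{k+j}e^{-2j^2}=\CO(h^k).
\]
The sum is the integral of $(2-2\cos u)^k$ against a Gaussian measure, so it is positive. Hence $F(0)=\CO(h^k)$ for all $k$.

In case $ii)$, the flux form is exact. By Stokes' formula, its integral over $\Sigma_s$ is an integral over $\partial\Sigma_s$, where $f=S+\delta_0$, and the bound follows. In case $iii)$, take analytic Morse coordinates. Then \eqref{e:F} holds for small complex $y_1$, with $F$ and $F_1$ bounded. Evaluating it at a fixed $y_1\in i\R\setminus\{0\}$ gives $F(0)=\CO(e^{-\delta/h})$.
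\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
The eigenvalues are counted in Lemma \ref{l:res}. By \eqref{e:A}, $\CA-\CA^t=2\Omega(\Phi)+\CO(e^{-\delta/h})$. So Lemma \ref{l:flux} gives the bounds on $\CA-\CA^t$, except in case $i)$. In that case, $\Gamma$ becomes a tree once parallel edges are merged. Summing \eqref{e:kir} over the vertices on one side of an edge of this tree shows that the net flux along the edge is $\CO(e^{-\delta/h})$. These net fluxes are the entries of $\sum_s\Phi_s\omega_s$.

For a small eigenvalue $\lambda\ne0$, we have $|\im\lambda|\le he^{-2S/h}\|\CA-\CA^t\|$. Its eigenvectors are orthogonal to $e^{-f/h}$, so $\re\lambda$ is at least the second eigenvalue of $P_0$. The latter is at least $he^{-2S/h}/C$, by Proposition \ref{p:matrix} and Lemma \ref{l:cond} with $b=0$, since $\Gamma$ is connected.
\end{proof}

\section{Proofs of Theorem \ref{t:fixed} and Proposition \ref{p:no}}\label{s5}

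\begin{proof}[Proof of Theorem \ref{t:fixed}]
The function $\chi(f-S)$ vanishes to infinite order on $\partial T$, so $b$ is smooth and flat at the saddle points. It is admissible because $\div b=0$ and $b\cdot\nabla f=0$, and it is invariant under $R$.

We orient the triangle $\Gamma$ cyclically, use the profiles of Lemma \ref{l:cond} with $t=0$ and $b^t=0$, and make all the choices of Section \ref{s3} equivariantly under $R$. Then $p_j=p$, $c_s=c$ and $\Phi_s=\Phi$ do not depend on $j$ and $s$. The matrix $\CL+\Omega$ is circulant, hence normal, with eigenvalues
\begin{equation}\label{e:circ}
0\qquad\text{and}\qquad\frac{3c\pm i\sqrt3\,\Phi}{p}.
\end{equation}
By Lemma \ref{l:cond}, $c$ has the same expansion as for $b=0$.

A simple closed curve in $\{f\le S\}$ through the three saddle points separates the two halves of each $\Sigma_s$. The part of $\{f>S\}$ that it encloses is $T$, because each bounded component of $\{f>S\}$ contains a local maximum. So exactly one half of $\Sigma_s$ lies in $T$. Along this half, $f$ increases from $S$ to $S+\delta_0$ and $b\cdot\mathbf n\,d\sigma=\pm\chi(f-S)\,df$. Therefore
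\[
|\Phi|=\frac1{2\pi h}\int_0^{\delta_0}\chi(u)e^{-2u/h}du=\frac{I(h)}{2\pi h}+\CO(e^{-\delta/h}).
\]
Since $\chi>0$ on $]0,+\infty[$, we have $e^{-\delta/h}=\CO(h^\infty)I(h)$ for every $\delta>0$. The discs of radius $Ce^{-\delta/h}$ around the points \eqref{e:circ} are thus disjoint. By \eqref{e:A} and normality, each contains exactly one eigenvalue of $\CA$. This gives \eqref{e:im} and the estimate on $\re\mu_2$. In particular, $\im\mu_2/\re\mu_2\ge I(h)/(Ch)$.

Now let $r=\CO(h^\infty)$. For $k\ge k_0$, with $k_0$ large, let $r_k$ be the supremum of $r(h)/h$ over $[2^{-k-1},2^{-k}]$. Take $\zeta\in C_0^\infty(]1/4,4[;[0,1])$ equal to $1$ on $[1/2,2]$, and set
\[
\chi(u)=e^{-1/u}+\sum_{k\ge k_0}r_k\,\zeta(2^ku)\qquad\text{for }u>0 .
\]
Since $r_k=\CO(2^{-kj})$ for all $j$, the extension of $\chi$ by zero is smooth. For $h$ small, $\chi\ge r(h)/h$ on $[h,2h]$, so $I(h)\ge e^{-4}r(h)$. Hence $\im\mu_2/\re\mu_2\ge r(h)/(Ch)\ge r(h)$.
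\end{proof}

\begin{remark}\label{r:BM}
Fix $h$ small and consider $P_{\epsilon b}$ for $\epsilon\in[0,1]$. The rotation permutes the basis of Proposition \ref{p:matrix}. So there is exactly one small eigenvalue in the sector $u\circ R=e^{2i\pi/3}u$, and it is analytic in $\epsilon$. Its imaginary part does not vanish at $\epsilon=1$, and hence does not vanish for small $\epsilon>0$. Taking $\epsilon(h)\le r(h)$ small enough gives the first part of Theorem \ref{t:BM}.
\end{remark}

\begin{proof}[Proof of Proposition \ref{p:no}]
Compose a symmetric triple well with a diffeomorphism which is the identity outside a small ball around $m_1$, fixes $m_1$, and has Jacobian determinant $2$ there. The new function $f$ satisfies \eqref{H}. The limits $p_j^0$ of its masses satisfy $p_1^0\ne p_2^0=p_3^0$.

Let $b$ be admissible and independent of $h$. Then \eqref{e:div} gives $b\cdot\nabla f=0$ and $\div b=0$. Let $J_0$ be the rotation of angle $\pi/2$. Away from the critical points, $b=gJ_0\nabla f$, where $g$ is constant along the level curves of $f$.

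At a saddle point $s$ with Hessian $H$, the Taylor expansion of $b\cdot\nabla f=0$ shows that $b(s)=0$ and that $H\,db(s)$ is antisymmetric. Since $HJ_0H=(\det H)J_0$, this means that $db(s)=2t_sJ_0H$ for some real $t_s$. It follows that $g(x)\to2t_s$ as $x\to s$. Any two saddle points are joined by an arc of $\{f=S\}$, so the three $t_s$ are equal.

We have $J_s=\pm J_0$ and $\nu$ is even. By Lemma \ref{l:cond}, the three conductances therefore tend to the same limit $c>0$. By Proposition \ref{p:matrix} and Lemma \ref{l:flux}, $\CA$ tends to a matrix with eigenvalues
\[
0,\qquad 3c/p_2^0,\qquad c\,(2/p_1^0+1/p_2^0).
\]
These are real and distinct. Since $\CA$ is real, its eigenvalues are real and simple for $h$ small.
\end{proof}

\section{Proof of Theorem \ref{t:presc}}\label{s6}

The implication $b)\Rightarrow a)$ follows from Theorem \ref{t:upper}, because $K-K^t$ is then a compression of $\CA-\CA^t$. To prove the converse, we construct drifts which control the conductances and the fluxes, and then apply Brouwer's theorem.

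We write $\Sym$ and $\Asym$ for the symmetric and antisymmetric parts of a matrix. Let $A_0$ be a real symmetric $n\times n$ matrix with an eigenvalue $\kappa$ of multiplicity $N$. Let $F$ be an $n\times N$ matrix whose columns are an orthonormal basis of the eigenspace. For real $A$ near $A_0$, let $\pi_A$ be the spectral projector on the eigenvalues near $\kappa$, and set
\[
F_A=\pi_AF\big(F^t\pi_A^t\pi_AF\big)^{-1/2},\qquad\CR(A)=F_A^tAF_A .
\]
Thus $\CR(A)$ is the matrix of $A$ in an orthonormal basis of the range of $\pi_A$. The map $\CR$ is smooth and sends symmetric matrices to symmetric matrices. Moreover, $\CR(A_0)=\kappa\,\mathrm{Id}$ and $d\CR(A_0)Z=F^tZF$. Applying Taylor's formula between $\Sym A$ and $A$, we get
\begin{equation}\label{e:asym}
\Asym\CR(A)=F^t(\Asym A)F+\CO\big(\|A-A_0\|\,\|\Asym A\|\big).
\end{equation}

Let $D_0,\CL_0,\Omega_0$ be the limits of $D,\CL,\Omega$ as $h\to0$. Let $\mathcal Z=\{\Phi\in\R^\SS;\ \sum_s\Phi_s\varepsilon_s=0\}$. This space is spanned by the signed indicator vectors of the cycles of $\Gamma$.

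\begin{lemma}\label{l:graph}
There is $c^0\in\,]0,+\infty[^\SS$ such that the smallest non-zero eigenvalue of $\CL_0(c^0)$ is $1$ and has multiplicity $N$. Moreover, with $F$ an orthonormal basis of this eigenspace, the maps
\[
\R^\SS\ni c\longmapsto F^t\CL_0(c)F\qquad\text{and}\qquad\mathcal Z\ni\Phi\longmapsto F^t\Omega_0(\Phi)F
\]
are onto the symmetric and the antisymmetric $N\times N$ matrices respectively.
\end{lemma}

\begin{proof}
Let $V_0,\dots,V_N$ be the sets defining the minor, and let $\SS'$ be the set of edges joining two different $V_i$. Let $\mathcal N$ be the space of vectors $D_0^{1/2}u$, where $u$ takes a constant value $u_i$ on each $V_i$. Let $F_0$ be an orthonormal basis of the orthogonal complement of $D_0^{1/2}(1,\dots,1)$ in $\mathcal N$. We identify this complement with $\R^{N+1}$ modulo constants.

An edge between $V_i$ and $V_j$ gives the quadratic form $(u_i-u_j)^2$. These forms span all the quadratic forms on the quotient. For $1\le i<j$, there is a cycle of $\Gamma$ passing once through $V_0,V_i,V_j$ and through no other set. Normalizing $u_0=v_0=0$, it gives the bilinear form $\pm(u_iv_j-u_jv_i)$. These forms span all the antisymmetric forms. So both maps are onto with $F_0$ in place of $F$, the first one even when restricted to $\R^{\SS'}$.

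Let $\bar p_i$ be the sum of the entries of $D_0$ over $V_i$. Choose positive weights $c'$ on $\SS'$ whose sum over the edges between $V_i$ and $V_j$ is $\bar p_i\bar p_j/\sum_k\bar p_k$. Then $F_0^t\CL_0(c')F_0=\mathrm{Id}$. For $c\in\R^{\SS'}$ near $c'$ and $\eta>0$, extend $c$ to $c_\eta\in\R^\SS$ by the value $1/\eta$ on the other edges. As the $V_i$ are connected, the contribution of these other edges has kernel $\mathcal N$.

By the Schur complement formula, $G(c,\eta)=(1+\CL_0(c_\eta))^{-1}$ extends smoothly across $\eta=0$. The matrix $G(c,0)$ vanishes on $\mathcal N^\perp$, and on $\mathcal N$ it is the inverse of the compression of $1+\CL_0(c)$. In particular, $G(c',0)$ has the simple eigenvalue $1$ and the eigenvalue $1/2$ with eigenbasis $F_0$, and its other eigenvalues are $0$.

Let $\CR$ be associated with $G(c',0)$ and $F_0$. Then $c\mapsto\CR(G(c,0))=(1+F_0^t\CL_0(c)F_0)^{-1}$ is a submersion at $c'$ into the symmetric matrices. By the implicit function theorem, for small $\eta>0$ there is $c$ near $c'$ with $\CR(G(c,\eta))=\frac12\mathrm{Id}$. We take $c^0=c_\eta$. The other eigenvalues of $\CL_0(c^0)$ are $0$ and large numbers. Finally, $F$ can be taken close to $F_0$, so the two maps remain onto.
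\end{proof}

To control the conductances, take $\vartheta_s\in C_0^\infty(\R^d)$ equal to $1$ near $s$ and vanishing near the other saddle points, and set
\[
b^{(s)}=-he^{2f/h}J_s\nabla\big(\vartheta_se^{-2f/h}\big)=J_s(2\vartheta_s\nabla f-h\nabla\vartheta_s).
\]
This drift is classical and admissible, and it equals $2J_s\nabla f$ near $s$. It falls under case $ii)$ of Theorem \ref{t:upper}, so its fluxes are $\CO(e^{-\delta/h})$. The fluxes are controlled by the next lemma.

\begin{lemma}\label{l:loop}
There is a linear map $\mathcal Z\ni\Phi\mapsto b_\Phi(x,h)$, with values in smooth vector fields supported in a fixed compact set, such that $b_\Phi$ satisfies \eqref{e:div}, has fluxes exactly $\Phi$, and obeys $|\partial_x^\alpha b_\Phi|\le C_\alpha h^{-C_\alpha}|\Phi|$.
\end{lemma}

\begin{proof}
It suffices to treat the signed indicator $\Phi$ of a cycle. Let $x(\sigma)$ be a smooth closed curve following this cycle. We require that it crosses each saddle point of the cycle along the $y_1$ axis, and otherwise stays in the wells. For $\zeta\in C_0^\infty(\R^d)$ of integral one, set
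\[
\mathbf j(x)=h^{-d}\oint\zeta\Big(\frac{x-x(\sigma)}h\Big)x'(\sigma)\,d\sigma,\qquad b_\Phi=2(\pi h)^{d/2}e^{2(f-S)/h}\,\mathbf j .
\]
Since the curve is closed, $\div\mathbf j=0$. The flux of $\mathbf j$ through $\Sigma_s$ is an average of the intersection numbers of $\Sigma_s$ with translates of the curve by $\CO(h)$. All these numbers equal $\Phi_s$. Lastly, $f\le S+Ch$ on $\supp\mathbf j$, which gives the bounds.
\end{proof}

Assume now $a)$. The function $\gamma_s(t,0)$ has a positive derivative for $t>0$ and tends to $+\infty$. So, for $\kappa$ large, there are $t_s^0>0$ with $\gamma_s(t_s^0,0)=\kappa c_s^0$ for all $s$. For $\tau\in\R^\SS$ small, set
\[
A(\tau,h)=\CL\big((\gamma_s(t_s^0+\tau_s,h))_s\big),
\]
with the masses replaced by Borel sums of their expansions. This symmetric matrix is smooth in $(\tau,h)$ up to $h=0$, and $A(0,0)=A_0:=\kappa\CL_0(c^0)$. Let $\CR$ be associated with $A_0$ and $F$.

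By Lemma \ref{l:graph}, there are subspaces $\mathcal T\subset\R^\SS$ and $\mathcal Z'\subset\mathcal Z$ on which
\[
L_1\tau=F^t\big(d_\tau A(0,0)\tau\big)F\qquad\text{and}\qquad L_2\Phi=F^t\Omega_0(\Phi)F
\]
are isomorphisms onto the symmetric and the antisymmetric matrices respectively. For a small constant $\eta>0$, we set
\[
\rho(h)=\|L_2^{-1}\|\,\|K-K^t\|+e^{-1/\sqrt h}=\CO(h^\infty),\qquad
\mathcal K=\{(\tau,\Phi)\in\mathcal T\times\mathcal Z';\ |\tau|\le\eta,\ |\Phi|\le\rho\},
\]
and we consider, for $(\tau,\Phi)\in\mathcal K$,
\begin{equation}\label{e:family}
b=\sum_s(t_s^0+\tau_s)\,b^{(s)}+b_\Phi .
\end{equation}
All the derivatives of $b_\Phi$ are $\CO(h^\infty)$. So these drifts are uniformly admissible, and Lemma \ref{l:cond} applies with $b'=b_\Phi$. Proposition \ref{p:matrix} gives a matrix $\CA$, continuous in $(\tau,\Phi)\in\mathcal K$, with
\[
\Sym\CA=A(\tau,h)+\CO(h^\infty),\qquad\Asym\CA=\Omega_0(\Phi)+\CO(h\rho+e^{-\delta/h}).
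\]
Since $e^{-\delta/h}=o(\rho)$, Taylor's formula and \eqref{e:asym} yield
\begin{align*}
\Sym\CR(\CA)&=\kappa\,\mathrm{Id}+L_1\tau+\CO(\eta^2)+o(1),\\
\Asym\CR(\CA)&=L_2\Phi+\CO(\eta\rho)+o(\rho).
\end{align*}
These estimates are uniform on $\mathcal K$, and the constants in the $\CO$'s do not depend on $\eta$.

Set $Z=\CR(\CA)-\kappa\,\mathrm{Id}-K$ and consider the continuous map
\[
(\tau,\Phi)\longmapsto\big(\tau-L_1^{-1}\Sym Z,\ \Phi-L_2^{-1}\Asym Z\big).
\]
Its first component has norm $\CO(\eta^2)+o(1)$. Its second component has norm at most $\rho/2+\CO(\eta\rho)+o(\rho)$. If $\eta$ is fixed small enough, it therefore sends $\mathcal K$ into itself for all small $h$. By Brouwer's theorem, it has a fixed point $(\tau(h),\Phi(h))$, at which
\[
\CR(\CA)=\kappa\,\mathrm{Id}+K(h).
\]
The other eigenvalues of $\CA$ are close to those of $A_0$. One of them is $0$, and the rest have real parts larger than $\kappa+1/C$. This proves $b)$.

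Finally, $\CR(A(\tau(h),h))=\kappa\,\mathrm{Id}+K(h)+\CO(h^\infty)$. For $\eta$ and $h$ small, the map $\tau\mapsto\CR(A(\tau,h))$ is a diffeomorphism near $\{\tau\in\mathcal T;\ |\tau|\le\eta\}$, and its inverse is smooth up to $h=0$. If $K$ has an expansion in powers of $h$, then so does $\tau(h)$, and the drift \eqref{e:family} is classical. \qed

\section{Proof of Theorem \ref{t:jordan}}\label{s7}

Here $h>0$ is arbitrary and $\lambda=\lambda(h)$. Let $\mathcal H_k$ be the $L^2$ space on $\R^k$ of the probability measure proportional to $e^{-2(V(x_1)+\dots+V(x_k))/h}dx$. We identify $\mathcal H_{k-1}$ with the functions in $\mathcal H_k$ which do not depend on $x_k$, and $\mathcal H_0$ with the constants. Set
\[
a_j=h\partial_{x_j},\qquad a_j^*=-h\partial_{x_j}+2V'(x_j),\qquad L_k=\sum_{j=1}^ka_j^*a_j-\sum_{j=1}^{k-1}a_j^*a_{j+1}.
\]
The change of variables $x=A^{1/2}y$ turns the coefficient matrix $\mathrm{Id}-U$ of $L_d$ into $\mathrm{Id}+J^t/2$. So $P_b$ is unitarily equivalent to $L_d$.

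Each $L_k$ is elliptic with compact resolvent, and its restriction to $\mathcal H_{k-1}$ is $L_{k-1}$. Because of the quadratic confinement, its generalized eigenfunctions are Schwartz functions after multiplication by $e^{-\sum V(x_j)/h}$. This justifies the computations below.

In one variable, let $\phi$ be a real eigenfunction of $a^*a$ for $\lambda$, and let $\psi=a\phi$. The operator $aa^*=a^*a+2hV''$ is injective and has the same non-zero spectrum as $a^*a$. So $\psi$ is its ground state, and we may assume $\psi>0$.

Set $T_k=L_k+2hV''(x_k)$. Since $a_k^*$ appears in $L_k$ only through $a_k^*a_k$, and since $L_k^*=\sum_{j\le k}a_j^*a_j-\sum_{j<k}a_{j+1}^*a_j$, we have
\begin{gather}
a_kL_k=T_ka_k,\qquad T_k^*\psi(x_k)=\lambda\psi(x_k),\label{e:inter}\\
(L_k^*-\lambda)\phi(x_k)=0,\qquad(L_k^*-\lambda)\phi(x_{k-1})=-a_k^*\psi(x_{k-1}),\label{e:adj}
\end{gather}
the last identity being for $k\ge2$.

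\begin{lemma}\label{l:PF}
The only eigenvalue of $T_k$ in $\{\re z\le\lambda\}$ is $\lambda$. It is algebraically simple and has a positive eigenfunction $v_k$.
\end{lemma}

\begin{proof}
The operator $e^{-T_k}$ is compact. Its kernel is positive, by ellipticity and the Feynman--Kac formula. By Jentzsch's theorem \cite[Theorem V.6.6]{Sch}, the spectral radius of such an operator is an eigenvalue, its eigenspace is spanned by a positive function $v_k$, and all other eigenvalues have smaller modulus. Since $T_k$ commutes with $e^{-T_k}$, $v_k$ is an eigenfunction of $T_k$. As $\<v_k,\psi(x_k)\>>0$, \eqref{e:inter} shows that its eigenvalue is $\lambda$ and that $v_k$ is not in the range of $T_k-\lambda$. The lemma follows.
\end{proof}

Let $G_k(z)$ be the generalized eigenspace of $L_k$ at $z$. By \eqref{e:inter}, $a_k$ maps $G_k(z)$ into the generalized eigenspace of $T_k$ at $z$, with kernel $G_{k-1}(z)$. If $\re z\le\lambda$ and $z\ne\lambda$, Lemma \ref{l:PF} gives $G_d(z)=\dots=G_0(z)$. This space consists of the constants for $z=0$ and is trivial otherwise.

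For $G_k=G_k(\lambda)$, the same argument gives $a_kG_k\subset\mathbb Cv_k$, so $\dim G_k/G_{k-1}\le1$. By \eqref{e:adj}, $\phi(x_k)$ is an eigenfunction of $L_k^*$ for $\lambda$, so it is not orthogonal to $G_k$. It has mean zero in $x_k$, so it is orthogonal to $G_{k-1}$. Hence $\dim G_k=k$, and there is $u_k\in G_k$ with $a_ku_k=v_k$.

The nilpotent operator $L_d-\lambda$ on $G_d$ sends each $G_k$ into $G_{k-1}$. For $k\ge2$, \eqref{e:adj} gives
\[
\big\<(L_k-\lambda)u_k,\phi(x_{k-1})\big\>=-\big\<v_k,\psi(x_{k-1})\big\><0 .
\]
Since $\phi(x_{k-1})$ is orthogonal to $G_{k-2}$, we get $(L_d-\lambda)u_k\notin G_{k-2}$. Thus $L_d-\lambda$ induces an isomorphism from $G_k/G_{k-1}$ onto $G_{k-1}/G_{k-2}$ for each $k\ge2$. Consequently $(L_d-\lambda)^{d-1}u_d\ne0$, and $G_d$ is a single Jordan block of size $d$. \qed

\begin{thebibliography}{99}

\bibitem{AE} A. Arnold and J. Erb, \emph{Sharp entropy decay for hypocoercive and non-symmetric Fokker--Planck equations with linear drift}, arXiv:1409.5425.

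\bibitem{BLM} J.-F. Bony, D. Le Peutrec and L. Michel, \emph{Eyring--Kramers law for Fokker--Planck type differential operators}, arXiv:2201.01660.

\bibitem{BM} J.-F. Bony and L. Michel, \emph{Real diffusion with complex spectral gap}, J. Spectr. Theory \textbf{14} (2024), 1383--1407.

\bibitem{BGK} A. Bovier, V. Gayrard and M. Klein, \emph{Metastability in reversible diffusion processes. II. Precise asymptotics for small eigenvalues}, J. Eur. Math. Soc. \textbf{7} (2005), 69--99.

\bibitem{CdV1} Y. Colin de Verdi\`ere, \emph{Construction de laplaciens dont une partie finie du spectre est donn\'ee}, Ann. Sci. \'Ecole Norm. Sup. \textbf{20} (1987), 599--615.

\bibitem{CdV2} Y. Colin de Verdi\`ere, \emph{Sur un nouvel invariant des graphes et un crit\`ere de planarit\'e}, J. Combin. Theory Ser. B \textbf{50} (1990), 11--21.

\bibitem{HKN} B. Helffer, M. Klein and F. Nier, \emph{Quantitative analysis of metastability in reversible diffusion processes via a Witten complex approach}, Mat. Contemp. \textbf{26} (2004), 41--85.

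\bibitem{HS} B. Helffer and J. Sj\"ostrand, \emph{Puits multiples en m\'ecanique semi-classique. IV. \'Etude du complexe de Witten}, Comm. Partial Differential Equations \textbf{10} (1985), 245--340.

\bibitem{HHS} F. H\'erau, M. Hitrik and J. Sj\"ostrand, \emph{Tunnel effect and symmetries for Kramers--Fokker--Planck type operators}, J. Inst. Math. Jussieu \textbf{10} (2011), 567--634.

\bibitem{KOI} A. Kolchinsky, N. Ohga and S. Ito, \emph{Cycle affinity and winding localize eigenvalues of Markov generators}, arXiv:2605.15884.

\bibitem{LNS} B. Landon, C. Noack and P. Sosoe, \emph{KPZ-type fluctuation exponents for interacting diffusions in equilibrium}, arXiv:2011.12812.

\bibitem{LPM} D. Le Peutrec and L. Michel, \emph{Sharp spectral asymptotics for nonreversible metastable diffusion processes}, Probab. Math. Phys. \textbf{1} (2020), 3--53.

\bibitem{Mi} L. Michel, \emph{Around supersymmetry for semiclassical second order differential operators}, arXiv:1506.02874.

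\bibitem{OY} N. O'Connell and M. Yor, \emph{Brownian analogues of Burke's theorem}, Stochastic Process. Appl. \textbf{96} (2001), 285--304.

\bibitem{Sch} H. H. Schaefer, \emph{Banach lattices and positive operators}, Springer, 1974.

\end{thebibliography}

\end{document}
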